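# One Random Benchmark per User: A Short Proof for Pluralistic Leaderboards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haghtalab, Procaccia, Shao, Wang and Yang showed how to find a $(16+O(\varepsilon))$-approximately locally stable committee of $k$ out of $m$ candidates. Their algorithm samples polynomially many users and asks each $O(k\varepsilon^{-2}\log\frac{m}{\varepsilon\delta})$ pairwise comparisons. We give a short, self-contained proof of a stronger statement: factor $12+\varepsilon$, with at most $2k$ comparisons per user. Earlier proofs decide whether a user is satisfied from the quantile at which she ranks the committee within a lottery. We let her compare the committee with a single random draw instead. The proof then needs only symmetry, transitivity and two standard tail bounds. The same argument also gives the original guarantee for the original algorithm.

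## 1. Introduction

There are $m$ candidates. A *user* is a strict ranking of the candidates, drawn from an unknown distribution $\mathcal D$. An algorithm may sample independent users and adaptively ask them pairwise comparisons.

For nonempty sets $A,B$ of candidates, write $A\succ B$ if the user strictly prefers her favourite in $A$ to her favourite in $B$. This can be decided with at most $|A|+|B|-1$ comparisons. We write $a$ for $\{a\}$, and let $a\succ\emptyset$ always hold. A committee $W$ with $|W|\le k$ is *$\gamma$-stable* ($\gamma$-approximately locally stable [1, 8]) if

$$\mathbf P[a\succ W]\le \gamma/k\qquad\text{for every candidate }a,$$

where $\mathbf P$ refers to a random user. Adding members preserves this property, so $W$ can be padded to size exactly $k$.

### Previous results

Cheng, Jiang, Munagala and Wang [5] introduced *stable lotteries*. These are random sets $R$ of size at most $\ell$ with $\mathbf P[a\succ R]\le 1/(\ell+1)$ for all $a$. They computed approximate ones by multiplicative weights.

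Jiang, Munagala and Wang [9] rounded such lotteries recursively to show that 16-stable committees exist. They also showed that no factor below 2 is possible in general. Charikar, Lassota, Ramakrishnan, Vetta and Wang [3] improved 16 to 9.8217. The method of Song, Nguyen and Lin [10] gives 4.911. Charikar, Ramakrishnan and Wang [4] give a streamlined account of that method, based on Kakutani's theorem. None of these works limits the number of comparisons per user.

For the sampling model, the best result I know is the main theorem of Haghtalab, Procaccia, Shao, Wang and Yang.

> **Theorem 3.1 of [8].** For every $\mathcal D$ and $k$, their Algorithm 1 returns a committee of size at most $k$ that is $(16+O(\varepsilon))$-stable with probability at least $1-\delta$. It samples $\mathrm{poly}(m,1/\varepsilon,\log(1/\delta))$ users and asks each $O(k\varepsilon^{-2}\log\frac{m}{\varepsilon\delta})$ comparisons.

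### What is new

**Theorem 1.** *Let $1\le k\le m$ and $\varepsilon,\delta\in(0,1)$. For every $\mathcal D$, the algorithm of Section 2 returns a committee of size at most $k$ that is $(12+\varepsilon)$-stable with probability at least $1-\delta$. It samples $\widetilde O(mk^2/\varepsilon^2+k^4/\varepsilon^4)$ users, asks each at most $2k$ comparisons, and runs in polynomial time.*

Here $\widetilde O$ hides powers of $\log\frac m{\varepsilon\delta}$. Theorem 1 meets every guarantee of [8, Theorem 3.1]. Its stability factor is smaller, and its number of comparisons per user does not depend on $m$, $\varepsilon$ or $\delta$.

The main contribution is the proof, which is contained entirely in Section 2. Section 3 is not needed for Theorem 1. It applies the same argument to Algorithm 1 of [8] itself.

**The idea.** Take a stable lottery $R$ of size $\ell$. By symmetry, one of its outcomes $S$ has $\mathbf P[R\succ S]\le\frac12$. Elect $S$. Give each user her own independent copy of $R$ as a benchmark, and recurse on the users with $R\succ S$. Any other user who prefers $a$ to $S$ also prefers $a$ to her benchmark. So the worst-case value $f(k)$ of $\min_W\max_a\mathbf P[a\succ W]$ satisfies

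$$f(k)\le\frac1{\ell+1}+\frac12f(k-\ell).$$

With $\ell=\lfloor k/3\rfloor$, induction gives $f(k)\le 3/k+9/k=12/k$.

**Why this is simpler.** The proofs in [3, 4, 8, 9] choose the users for the recursion by the *rank* of $S$, that is, its quantile within a lottery. With few comparisons, a rank can only be estimated, and much of the proof in [8] controls the resulting errors. The event $R\succ S$ is observed exactly, so these errors never arise.

| Ingredient of the proof in [8] | In Section 2 |
|---|---|
| Ranks, thresholds and the rounding lemmas of [9] | Two elementary facts |
| Rank estimates accurate for all users and all committees in the lottery | Not needed |
| Reduction to finite support, by uniform convergence and a collision bound | Not needed |
| Rejection sampler with an early stopping rule | Not needed, as we never condition on a group of users |
| Stable lottery algorithm, cited from [5] | Proved directly from samples (Lemma 2) |

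**Credit.** The plan of electing from a lottery and recursing is from [9]. The symmetry bound $1/(\ell+1)$ and the use of multiplicative weights are from [5], and the weight calculation is the standard one [7]. Comparisons with draws from the lottery appear in [8], where many draws are averaged to estimate a rank. Reweighting a population by a random filter is familiar from boosting [6]. The new step is to use one private draw and charge deviations directly to it.

## 2. Proof of Theorem 1

### Notation and two facts

A *test* $U$ is a procedure that takes a user, may toss fresh coins and ask her comparisons, and then passes or fails her. We also write $U$ for the event that she passes.

The symbol $\mathbf P$ always refers to a fresh user and fresh coins, with everything the algorithm has computed held fixed. A comma inside $\mathbf P$ means "and". The phrase "with probability" and the symbol $\mathbb E$ refer to the run of the algorithm.

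**Symmetry.** Let $A_0,\dots,A_s$ be i.i.d. random nonempty sets, independent of the user and of the coins of $U$. Then

$$\mathbf P[U,\ A_0\succ A_1\cup\dots\cup A_s]\le\frac{\mathbf P[U]}{s+1}.\tag{1}$$

Indeed, the $s+1$ events "$U$, and $A_i$ is strictly preferred to all the other sets" are disjoint and equally likely.

**Transitivity.** For every user, all nonempty sets $R,S$ and every set $W'$,

$$a\succ S\cup W'\quad\Longrightarrow\quad a\succ R\quad\text{or}\quad(R\succ S\text{ and }a\succ W').\tag{2}$$

Indeed, if $a\not\succ R$, then her favourite in $R$ is at least as good as $a$, and so beats $S$.

The only results we quote are Markov's inequality and the **Azuma–Hoeffding inequality** [2, Lemma A.7]. The latter says the following. Let $X_1,\dots,X_n\in\{0,1\}$, and let $q_t$ be the conditional mean of $X_t$ given the history before it. Then $\frac1n\sum_t(X_t-q_t)$ exceeds $\eta>0$ with probability at most $e^{-2\eta^2n}$, and the same holds for its negative.

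### The algorithm

For $k\le12$ every committee is 12-stable, so assume $k\ge13$. Put

$$J=\lceil4\ln k\rceil,\qquad \eta=\frac{\varepsilon}{6kJ},\qquad \rho=\frac{\delta}{3J},$$

$$T=\lceil\eta^{-2}\ln(m/\rho)\rceil,\qquad N=\lceil\eta^{-2}\ln(2T/\rho)\rceil.\tag{3}$$

The procedure below takes a test $U$ and a number $r$ of seats. We call it with $r=k$ and the test that passes everyone.

> **Select$(U,r)$.** If $r\le12$, return $\emptyset$. Otherwise put $\ell=\lfloor r/3\rfloor$ and perform the following *round*.
>
> 1. Give every candidate weight 1. For $t=1,\dots,T$:
>    - Let $S_t$ be the set formed by $\ell$ independent draws of a candidate, with probabilities proportional to the current weights.
>    - For each candidate $a$, sample a new user. If she passes $U$ and has $a\succ S_t$, multiply the weight of $a$ by $1+\eta$.
> 2. Let $R$ denote a uniformly random entry of the list $S_1,\dots,S_T$, **drawn afresh for each user**. For each $t$, run the test "$U$ and $R\succ S_t$" on $N$ new users. Let $U'$ be a test with the fewest passes, and let $S$ be its set $S_t$.
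> 3. Return $S\cup\text{Select}(U',r-\ell)$.

### One round

Condition on everything before a given round, and write $\mu=\mathbf P[U]$.

**Lemma 2.** *With probability at least $1-2\rho$, every candidate $a$ satisfies*

$$\mathbf P[U,\ a\succ R]\le\frac{\mu}{\ell+1}+3\eta.$$

*Proof.* Put $c=\mu/(\ell+1)$. Let $X_{t,a}\in\{0,1\}$ indicate that the weight of $a$ is increased at time $t$, and let $G_a=\sum_tX_{t,a}$. Let $p_t$ be the distribution on candidates used at time $t$, and let $Z_t$ be the total weight after time $t$. Then $Z_0=m$ and

$$Z_t=Z_{t-1}\Big(1+\eta\sum_ap_t(a)X_{t,a}\Big).$$

Given the history before time $t$, the sum has mean $\mathbf P[U,\ a_0\succ\{a_1,\dots,a_\ell\}]$, where $a_0,\dots,a_\ell$ are independent draws from $p_t$. By (1), this is at most $c$. Hence $\mathbb E Z_T\le me^{\eta cT}$. By Markov's inequality, with probability at least $1-\rho$,

$$Z_T\le(m/\rho)\,e^{\eta cT}\le e^{\eta(c+\eta)T}.$$

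On the other hand, since $\ln(1+\eta)\ge\eta-\eta^2$ and $G_a\le T$, every $a$ satisfies

$$Z_T\ge(1+\eta)^{G_a}\ge e^{\eta(G_a-\eta T)}.$$

Together these give $G_a/T\le c+2\eta$ for all $a$.

Given the history up to and including the draw of $S_t$, the mean of $X_{t,a}$ is $\mathbf P[U,\ a\succ S_t]$. The average of these means over $t$ is $\mathbf P[U,\ a\succ R]$. By Azuma–Hoeffding, this average is at most $G_a/T+\eta$ for all $a$, except with probability $me^{-2\eta^2T}\le\rho$. ∎

**Lemma 3.** *With probability at least $1-\rho$, we have $\mathbf P[U']\le\mu/2+2\eta$.*

*Proof.* Fix the list. By (1) with $s=1$, the average over $t$ of $\mathbf P[U,\ R\succ S_t]$ is at most $\mu/2$. So one of the $T$ tests has pass probability at most $\mu/2$. By Azuma–Hoeffding, all $T$ observed pass rates are within $\eta$ of the true ones, except with probability $2Te^{-2\eta^2N}\le\rho$. In that case the chosen test is within $2\eta$ of the best one. ∎

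### The induction

Every round has $r\ge13$, and hence $\ell\ge(r-2)/3\ge r/4$. So there are at most $\log_{4/3}k\le J$ rounds. With probability at least $1-3\rho J=1-\delta$, the conclusions of both lemmas hold in all of them. Fix such a run and a candidate $a$.

**Claim.** *If a call Select$(U,r)$ in this run returns $W$ after $j$ rounds, counting those of its recursive calls, then*

$$\mathbf P[U,\ a\succ W]\le\frac{12\,\mathbf P[U]}{r}+6j\eta.$$

*Proof.* If $j=0$, then $1\le r\le12$ and the bound is trivial. Otherwise $W=S\cup W'$, where $W'$ is returned by Select$(U',r-\ell)$. Write $\mu=\mathbf P[U]$. Apply (2), and then the two lemmas and the induction hypothesis:

$$\begin{aligned}
\mathbf P[U,\ a\succ W]
&\le\mathbf P[U,\ a\succ R]+\mathbf P[U',\ a\succ W']\\
&\le\frac{\mu}{\ell+1}+3\eta+\frac{12(\mu/2+2\eta)}{r-\ell}+6(j-1)\eta\\
&\le\frac{3\mu}{r}+\frac{9\mu}{r}+6j\eta.
\end{aligned}$$

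The last line uses $\ell+1\ge r/3$ and $r-\ell\ge2r/3\ge8$. ∎

For the initial call, the claim gives

$$\mathbf P[a\succ W]\le \frac{12}{k}+6J\eta=\frac{12+\varepsilon}{k}.$$

It remains to count resources. The values of $\ell$ over all rounds sum to at most $k$, so $|W|\le k$. Each user compares at most one pair of sets for the round in which she is sampled, and at most one pair for each earlier round. The pair for a round of size $\ell$ costs fewer than $2\ell$ comparisons, so she answers at most $2k$ in total. The number of users is at most

$$JT(m+N)=\widetilde O(mk^2/\varepsilon^2+k^4/\varepsilon^4),$$

and the running time is polynomial in this number. This proves Theorem 1. ∎

## 3. The same argument for the original algorithm

Theorem 3.1 of [8] is phrased for a particular algorithm. We now show that its analysis also needs neither accurate rank estimates nor a reduction to finite support.

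**The algorithm.** Let $\varepsilon\le1/20$, and put

$$\alpha=\tfrac12+4\varepsilon,\qquad x=\tfrac14+\varepsilon,\qquad y_j=(1-\alpha)\alpha^{j-1}k,\qquad k_j=\max\{1,\lfloor y_j\rfloor\}.$$

Write $S\succeq R$ for $R\not\succ S$. In our notation, Algorithm 1 of [8] starts from the test $U_1$ that passes everyone. In round $j$ it obtains users conditioned on $U_j$ by rejection sampling, and does the following.

- It computes an approximately stable lottery $\Delta_j$ of size $k_j$ for these users.
- For each $S$ in the support of $\Delta_j$, it estimates their pass rate in this test: draw $R_1,\dots,R_L$ afresh from $\Delta_j$, and pass if $S\succeq R_i$ for at most $xL$ indices $i$.
- It elects the set $S^{(j)}$ with the lowest estimate. The test $U_{j+1}$ requires passing $U_j$ and then the test for $S^{(j)}$.

It stops when $\sum_jk_j=k$, or after $J^*=\lceil10\log(k/\varepsilon)\rceil$ rounds, and returns the union $W$ of the elected sets.

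In [8], the lottery subroutine is left to a citation, and an early stop is added in the appendix. We specify both. Take $\eta=\varepsilon/(6k)$ and $\rho=\delta/(4J^*)$, with $T$ and $N$ as in (3). Let $\Delta_j$ be uniform on the list produced by our Step 1, run on the conditioned users with $\ell=k_j$ and the trivial test. Use $N$ new conditioned users for each estimate. Stop, returning the sets elected so far, if a call to the rejection sampler fails in all of its

$$M=\big\lceil(k/\varepsilon)\ln\big(T(m+N)/\rho\big)\big\rceil$$

trials.

**Proposition 4.** *For every integer $L\ge1/\varepsilon$, the output has size at most $k$ and is $(16+O(\varepsilon))$-stable with probability at least $1-\delta$. The algorithm samples $\mathrm{poly}(m,1/\varepsilon,\log(1/\delta))$ users and asks each at most $2kL$ comparisons.*

The choice $L=\Theta(\varepsilon^{-2}\log\frac m{\varepsilon\delta})$ made in [8] gives the bounds of their Theorem 3.1.

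*Proof.* The output has size at most $\sum_jk_j\le k$. There are at most $J^*T(m+N)M$ users, and each answers at most $\sum_j2k_jL\le2kL$ comparisons.

With probability at least $1-4\rho J^*=1-\delta$, the following three statements hold throughout the run.

- Every $a$ has $\mathbf P[a\succ R\mid U_j]\le\frac1{k_j+1}+3\eta\le\frac{1+\varepsilon}{y_j}$ for $R\sim\Delta_j$. This is Lemma 2, whose proof works for any $\ell\ge1$ and $\eta,\rho\in(0,1)$.
- Every estimated pass rate is accurate to within $\eta\le\varepsilon$, by Azuma–Hoeffding.
- The sampler does not fail in a round with $\mathbf P[U_j]>\varepsilon/k$. Indeed, each of the at most $T(m+N)$ calls in such a round fails with probability at most $e^{-\varepsilon M/k}$.

Fix such a run.

*Symmetry.* Sort any $L+1$ sets from a user's worst to her best. The $i$th is weakly preferred to at least $i-1$ others. So at most $xL+1$ of the sets are weakly preferred to at most $xL$ others. By exchangeability, the pass rate averaged over $S\sim\Delta_j$ is at most $\frac{xL+1}{L+1}\le x+\varepsilon$. The elected set therefore has pass rate at most $b:=x+3\varepsilon\le\frac12$. Hence $\mathbf P[U_j]\le b^{j-1}$.

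*Transitivity.* Suppose a user passes $U_j$, fails $U_{j+1}$, and has $a\succ S^{(j)}$. Then she has $a\succ R_i$ for more than $xL$ of her $L$ draws. By Markov's inequality, this event has probability at most $\mathbf P[U_j,\ a\succ R]/x$. So if $h$ rounds are completed,

$$\mathbf P[a\succ W]\le\sum_{j=1}^h\frac{(1+\varepsilon)b^{j-1}}{x\,y_j}+\mathbf P[U_{h+1}].$$

If the algorithm stopped because of the sampler or the round limit, the last term is at most $\varepsilon/k$. If it ran out of seats, then $y_h<1$, since otherwise $\sum_{j\le h}k_j\le\sum_{j\le h}y_j<k$. In that case $\mathbf P[U_{h+1}]\le b^h$ is at most term $h+1$ of the series. In all cases, summing the infinite series gives

$$\mathbf P[a\succ W]\le\frac{1+\varepsilon}{x(1-\alpha)(1-b/\alpha)\,k}+\frac\varepsilon k=\frac{16+O(\varepsilon)}{k}.\qquad∎$$
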